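# A necessary and sufficient condition for Baker–Akhiezer modules to be free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mironov constructed commuting $2\times2$ differential operators by proving that a Baker–Akhiezer module on a particular rational surface is free. We determine exactly when a Baker–Akhiezer module on an arbitrary projective variety is free of rank $N\ge2$. The exponent must tend to infinity at the boundary, the spectral sheaf must be Cohen–Macaulay on the affine part, and $N$ is given by a topological degree. No cohomology vanishing or genericity is needed, and the operators have holomorphic coefficients. This extends Nakayashiki's theorem to singular theta divisors, including all Jacobians of genus at least 2, and answers a question of Mironov. On Mironov's surface we give an explicit basis in which all coefficients are entire.

## 1. Introduction

### 1.1. Setting

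Let $O=\mathbb C\{x_1,\dots,x_n\}$, $n\geq 1$, be the ring of convergent power series, $K$ its fraction field, and $D=O[\partial_1,\dots,\partial_n]$. Modules are left modules. The rank of a module over a Noetherian domain is its dimension after tensoring with the skew field of fractions.

*Spectral data* consist of the following.

* An integral complex projective variety $X$ of dimension $n$, and an effective Cartier divisor $Y$ such that $U=X\setminus Y=\operatorname{Spec}A$ is affine.
* A torsion-free coherent sheaf $\mathcal E$ on $X$ of rank $r\ge1$. We put $E=\Gamma(U,\mathcal E)$.
* Principal parts $F=(F_1,\dots,F_n)\in H^0(X,\mathcal O_X(mY)/\mathcal O_X)^n$, for some $m$.

On a finite open cover $\{V_\alpha\}$, $F$ is represented by vectors $F^\alpha$ of functions with poles on $Y$, with regular differences $F^\alpha-F^\beta$. By GAGA the representatives may be taken algebraic or analytic. The differences define classes $[F_i]\in H^1(X,\mathcal O_X)$.

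Let $M(k)$ be the space of holomorphic sections $\psi(x,P)$ of $\mathcal E$ on $\Delta\times U$ such that each $e^{-x\cdot F^\alpha}\psi$ extends to a section of $\mathcal E(kY)$ on $\Delta\times V_\alpha$. Here $\Delta$ is a polydisc about $0\in\mathbb C^n$, which we allow to shrink. The **Baker–Akhiezer module** is $M=\bigcup_kM(k)$. It carries commuting actions of $D$ and $A$.

If $\Psi=(\psi_1,\dots,\psi_N)^{\mathsf T}$ is a $D$-basis of $M$, then
$$L_a\Psi=a\Psi\qquad(a\in A)\tag{1}$$
defines a ring embedding $A\to\operatorname{Mat}_N(D)$, $a\mapsto L_a$.

Choose a partition of unity $\{\rho_\alpha\}$ on $X$ subordinate to the cover, and put
$$\Phi=\sum\rho_\alpha F^\alpha:U\to\mathbb C^n .$$
Each $\Phi-F^\alpha$ extends continuously to $V_\alpha$. We call $F$ **proper** if $\Phi$ is a proper map, that is, if $|F^\alpha(P)|\to\infty$ whenever $P$ tends to a point of $Y\cap V_\alpha$. In that case $\deg F$ denotes the topological degree of $\Phi$. Other choices change $\Phi$ by a bounded map, so both notions are well defined.

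### 1.2. Previous results

* Nakayashiki [N1] proved freeness, with rank $g!$, for a principally polarized abelian variety of dimension $g$ with **smooth** theta divisor. This excludes all Jacobians of genus $g\ge4$. Cho, Mironov and Nakayashiki [CMN] treated transversal intersections of translates of a smooth theta divisor, with coefficients in $K$.
* Mironov [Mi] treated $\mathbb P^1\times\mathbb P^1$ with two lines identified, with rank 2. Melnik and Mironov [MM] treated $\mathbb P^1\times\mathbb P^{n-1}$ with two hypersurfaces identified.
* The most general result I know is Rothstein's [R, §3]. He assumes that $Y$ is reduced and ample, that $\mathcal E$ has rank one and is locally free near $Y$, and that the $F_i$ have simple poles whose leading terms have no common zero on $Y$. He also assumes
$$H^i(X,\mathcal E\otimes\mathcal P(kY))=0\quad\text{for all }k\in\mathbb Z,\ 0<i<n,\text{ and general }\mathcal P\in\operatorname{Pic}^0X.\tag{2}$$
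He concludes that the module is free near a general point of the Picard group.
* In the converse direction, Kurke and Zheglov [KZ] proved that the spectral sheaves of a class of rings of scalar operators in two variables are Cohen–Macaulay.

These freeness results produce a basis compatible with the pole filtration, so that $\operatorname{gr}M=\bigoplus M(k)/M(k-1)$ is free over $\operatorname{gr}D$. This strongly restricts the function $k\mapsto\operatorname{rank}_OM(k)$. Mironov [Mi, §2.1, Remark] raised the question whether $M$ can be free when $\operatorname{gr}M$ is not.

### 1.3. New results

**Theorem A.** *For arbitrary spectral data the following hold.*

1. *$M$ is finitely generated over $D$ if and only if $F$ is proper.*
2. *Let $F$ be proper. Then $M$ is projective over $D$ if and only if $E$ is a Cohen–Macaulay $A$-module. Its rank is then $r\deg F$.*
3. *For $N\ge2$,*
$$M\cong D^N\iff F\text{ is proper},\quad E\text{ is Cohen–Macaulay},\quad r\deg F=N.$$

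So hypothesis (2), the restrictions on $Y$ and $r$, and the passage to a general point are all unnecessary. The leading terms of the $F_i$ may have common zeros, and $X$ and $\mathcal E$ may be arbitrarily singular along $Y$. Part 3 is false for $N=1$, even with coefficients in $K$ (Example 5.3). Unlike the earlier results, Theorem A gives no bound on the orders of the operators $L_a$.

**Theorem B.** *Let $\Theta=\{\theta=0\}$ be any ample effective divisor on an abelian variety $X$ of dimension $g$. Let $Y=\Theta$, let $F_i=-\partial_{z_i}\log\theta$, and let $\mathcal E$ be any line bundle. Then $M$ is projective of rank*
$$N=(-1)^g\chi_{\rm top}(X\setminus\Theta),$$
*and it is free if $N\ge2$. In particular, it is free if $g\ge2$ and $\Theta$ is reduced and irreducible, and hence for the theta divisor of every Jacobian of genus $g\ge2$. For a hyperelliptic Jacobian, $N$ is the Catalan number $\frac1{g+1}\binom{2g}g$.*

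Examples 5.2 answer Mironov's question affirmatively, already for $2\times2$ operators in two variables.

The operators displayed in [Mi] have poles along $e^x=e^y$. These poles can be removed. In the next statement $\Gamma,f,A_f,c_1,c_2,\Lambda$ are as in [Mi]; we recall them in §6.

**Theorem C.** *For all admissible values of the parameters, Mironov's module on $\Gamma$ has an explicit basis $(\psi_1,\psi_2)$ in which every operator $L_a$, $a\in A_f$, has coefficients in $\mathbb C[e^{-c_1x-c_2y}]$.*

The last step in the proof of Theorem A is the following algebraic statement.

**Theorem D.** *Every finitely generated projective $D$-module of rank at least 2 is free.*

For Weyl algebras this is Stafford's theorem [S]. Stafford's results have been extended to $K[\partial_1,\dots,\partial_n]$, and to $D$ when $n=1$ [CL, QR]; see [AMP] for recent related work. I know no reference for Theorem D when $n\ge2$, so §4 gives a full proof.

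## 2. Finite generation and rank

Write $X_O=X\times\operatorname{Spec}O$. We use relative GAGA ([H, Ch. VIII], [AT, Appendix C]): analytification is a cohomology-preserving equivalence from coherent sheaves on $X_O$ to coherent analytic sheaves on the germ of $\mathbb C^n\times X$ along $\{0\}\times X$.

The local generators $e^{x\cdot F^\alpha}$ define a line bundle on $\mathbb C^n\times X$, with transition functions $e^{x\cdot(F^\alpha-F^\beta)}$. It is trivial at $x=0$. By GAGA it comes from a line bundle $\mathcal L$ on $X_O$, and $M(k)=H^0(X_O,\mathcal L\otimes\mathcal E(kY))$. Put $B=O\otimes_{\mathbb C}A$ and $I=\Gamma(U_O,\mathcal L)$, an invertible $B$-module. Then
$$M=I\otimes_B(O\otimes E),\qquad M/(x_1,\dots,x_n)M\cong E.\tag{3}$$

**A reduction.** Let $\pi:X'\to X$ be a projective birational morphism which is an isomorphism over $U$. Pull back the spectral data and divide $\pi^*\mathcal E$ by its torsion. By (3), this does not change $M$. It does not change $\Phi$ either.

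The functions $1,F_1^\alpha,\dots,F_n^\alpha$ generate a fractional ideal which is independent of $\alpha$ and trivial on $U$. After blowing it up, we may assume that it equals $\mathcal O_X(H)$, where $H$ is an effective Cartier divisor supported on $Y$.

Let $s$ be the canonical section of $\mathcal O_X(H)$. Then $s,s\Phi_1,\dots,s\Phi_n$ extend to continuous sections of $\mathcal O_X(H)$ with no common zero. Thus $1+|\Phi|$ is comparable to $1/|s|$, and
$$F\text{ is proper}\iff\operatorname{Supp}H=\operatorname{Supp}Y.$$
If $F$ is proper, these sections define a continuous map $X\to\mathbb P^n$. The preimage of $\mathbb C^n$ is $U$, the map restricts to $\Phi$ there, and it pulls $\mathcal O(1)$ back to $\mathcal O_X(H)$. Hence
$$\deg F=H^n.\tag{4}$$

**Proof of Theorem A(1).** Suppose $F$ is proper. Put $M_k=H^0(X_O,\mathcal L\otimes\mathcal E(kH))$ for $k\ge0$. These finitely generated $O$-modules exhaust $M$. The formula
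$$\partial_i\big(he^{x\cdot F^\alpha}\big)=(\partial_ih+F_i^\alpha h)\,e^{x\cdot F^\alpha}\tag{5}$$
shows that $\partial_iM_k\subset M_{k+1}$.

The classes $\sigma_i\in H^0(H,\mathcal O_H(H))$ of the $F_i$ have no common zero. They define a morphism $\sigma:H\to\mathbb P^{n-1}$ with $\sigma^*\mathcal O(1)=\mathcal O_H(H)$. Let $\mathcal G$ be the coherent sheaf $\sigma_*((\mathcal L\otimes\mathcal E)|_{H_O})$ on $\mathbb P^{n-1}_O$. By (5), the inclusion
$$\bigoplus_{k\ge1}M_k/M_{k-1}\subset\bigoplus_{k\ge1}H^0(\mathbb P^{n-1}_O,\mathcal G(k))$$
is linear over $\operatorname{gr}D=O[\xi_1,\dots,\xi_n]$. The right side is finitely generated by Serre's theorem. So $(M_k)$ is a good filtration, and $M$ is finitely generated.

Suppose $F$ is not proper. On the normalization of $X$ there is then a prime divisor $Z$ lying over $Y$ but not over $H$. Near a general point of $Z$, the vector $F^\alpha$ is holomorphic, and elements of $M$ are meromorphic sections of the vector bundle obtained from $\mathcal E$ modulo torsion. Differentiation in $x$ does not increase the pole order along $Z$. So pole orders are bounded on every finitely generated $D$-submodule.

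Some $a\in A$ has a pole along $Z$. Otherwise the valuation of $Z$ would have a centre in the affine variety $U$ as well as one in $Y$. For $0\ne\psi\in M$, the elements $a^j\psi$ have unbounded pole order. So $M$ is not finitely generated. ∎

**Lemma 2.1.** *If $F$ is proper and $M$ is projective, its rank $N$ equals $r\deg F$.*

*Proof.* A finitely generated torsion-free $D$-module of rank $N$ contains $D^N$ and embeds in $D^N$. So every good filtration satisfies $\operatorname{rank}_OM_k\sim Nk^n/n!$.

The divisor $H$ is nef, because it is effective and $\mathcal O_H(H)$ is globally generated. Asymptotic Riemann–Roch for nef divisors [La, Cor. 1.4.41], applied on the generic fibre $X_K$, gives
$$\operatorname{rank}_OM_k=rH^nk^n/n!+o(k^n).$$
Now use (4). ∎

## 3. Projectivity

The idea is to exchange the derivations $\partial_i$ with $n$ functions on the spectral variety. The tool is a version of Rees's change-of-rings lemma.

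**Lemma 3.1.** *Let $R$ be a Noetherian ring and $S=R[z;\delta]$ a differential polynomial ring, where $\delta=0$ is allowed. Let $V$ be an $S$-module which is finitely generated over $R$. Then, as abelian groups,*
$$\operatorname{Ext}^{i+1}_S(V,S)\cong\operatorname{Ext}^i_R(V,R)\quad\text{for all }i.$$

*Proof.* Take a free $S$-resolution $P_\bullet$ of $V$. It is also a free $R$-resolution. Define an endomorphism $\vartheta$ of the complex $\operatorname{Hom}_R(P_\bullet,S)$ by
$$(\vartheta\varphi)(p)=z\varphi(p)-\varphi(zp).$$
Its kernel is $\operatorname{Hom}_S(P_\bullet,S)$. It is surjective: on a summand $S=\bigoplus Rz^k$, solve $\vartheta\varphi=\eta$ by $\varphi(1)=0$ and $\varphi(z^{k+1})=z\varphi(z^k)-\eta(z^k)$. We obtain a long exact sequence
$$\cdots\to\operatorname{Ext}^i_S(V,S)\to\operatorname{Ext}^i_R(V,S)\xrightarrow{\vartheta}\operatorname{Ext}^i_R(V,S)\to\operatorname{Ext}^{i+1}_S(V,S)\to\cdots .$$

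Since $V$ is finitely generated over $R$, we have $\operatorname{Ext}^i_R(V,S)=\bigoplus_{k\ge0}\operatorname{Ext}^i_R(V,R)z^k$. For an $R$-valued cocycle $\varphi$,
$$\vartheta(\varphi z^k)(p)=\varphi(p)z^{k+1}+\big(\delta(\varphi(p))-\varphi(zp)\big)z^k.$$
So $\vartheta$ raises the degree in $z$ by one and preserves the leading coefficient. It is therefore injective on $\operatorname{Ext}^i_R(V,S)$, with cokernel $\operatorname{Ext}^i_R(V,R)$. ∎

**Proof of Theorem A(2).** Choose a Noether normalization $\mathbb C[t]=\mathbb C[t_1,\dots,t_n]\subset A$. Then $M$ is a module over
$$D[t]=O[t][\partial_1,\dots,\partial_n].$$
It is finitely generated over $D$ by part 1, and over $O[t]$ by (3). Applying Lemma 3.1 $n$ times on each side gives
$$\operatorname{Ext}^i_D(M,D)\cong\operatorname{Ext}^{i+n}_{D[t]}(M,D[t])\cong\operatorname{Ext}^i_{O[t]}(M,O[t]).$$
Both $D$ and $O[t]$ are Noetherian of finite global dimension. Over such a ring, a finitely generated module is projective exactly when its higher Ext groups into the ring vanish. So $M$ is projective over $D$ if and only if it is projective over $O[t]$.

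By the Auslander–Buchsbaum formula, $E$ is Cohen–Macaulay if and only if it is projective over $\mathbb C[t]$. If $M$ is projective over $O[t]$, then $E=M/(x)M$ is projective over $\mathbb C[t]$.

Conversely, $I$ is a direct summand of some $B^k$, so by (3) $M$ is a direct summand of $(O\otimes E)^k$. Hence $M$ is projective over $O[t]$ if $E$ is projective over $\mathbb C[t]$. The rank is given by Lemma 2.1. ∎

Part 3 of Theorem A follows from parts 1 and 2 and Theorem D.

## 4. Proof of Theorem D

For $0\le m\le n$ let $O_m=\mathbb C\{x_1,\dots,x_m\}$, with fraction field $K_m$, and put
$$R_m=O_m[x_{m+1},\dots,x_n],\quad D_m=R_m[\partial_1,\dots,\partial_n],\quad S_m=K_m[x_{m+1},\dots,x_n][\partial_1,\dots,\partial_n].$$
Thus $D_n=D$ and $D_0=S_0$.

We first prove the theorem for $S_m$, following the outline of Stafford's argument [S]. We then descend from $D_m$ to $D_{m-1}$ by Weierstrass division. This adapts an idea used for commutative rings by Lindel and Lütkebohmert [LL].

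### 4.1. The rings $S_m$

Write $\ell$ for the length of a module. Products of subsets denote additive spans.

**Lemma 4.1.** *Let $T$ be a $\mathbb C$-algebra and $L$ a $T$-module of finite length, each element of which is killed by a nonzero element of $T$. Let $V\subset L$ be a $\mathbb C$-subspace with $TtV=L$ for every $0\ne t\in T$. Then $L=Tu$ for some $u\in V$.*

*Proof.* We first show that if $p,q:Z\to L'$ are maps of modules of finite length, then
$$\ell((p+\lambda q)Z)\ge\ell(pZ)\quad\text{for all but finitely many }\lambda\in\mathbb C.\tag{6}$$
Suppose the inequality fails at distinct $\lambda_1,\dots,\lambda_k$. Let $\tau$ be an indeterminate, and let $J$ be the image of
$$p+\tau q:Z[\tau]_{<k}\to L'[\tau]_{\le k}.$$
Filtering by powers of $\tau$ gives $\ell(J)\ge k\ell(pZ)$. Evaluation at $\lambda_1,\dots,\lambda_k$ is a map $L'[\tau]_{\le k}\to(L')^k$ whose kernel has length $\ell(L')$. It sends $J$ into $\bigoplus_j(p+\lambda_jq)Z$. Hence $k\ell(pZ)-\ell(L')\le k(\ell(pZ)-1)$, so $k\le\ell(L')$. This proves (6).

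Choose $u\in V$ with $\ell(Tu)$ maximal, and suppose $Tu\ne L$. Take $t\ne0$ with $tu=0$, and then $w\in V$ with $tw\notin Tu$. Put $P=Ttw$. For $\lambda\ne0$ we have $P\subset T(u+\lambda w)$.

Apply (6) to the two projections of $Z=T\cdot(u,w)\subset L^2$ to $L/P$. For some $\lambda\ne0$ we get
$$\ell(T(u+\lambda w))\ge\ell(Tu+P)>\ell(Tu),$$
a contradiction. ∎

Fix $m$ and write $S=S_m$. This is a Noetherian domain. It is simple, because repeated commutators with the $x_i$, and then with $\partial_{m+1},\dots,\partial_n$, turn any nonzero element into a nonzero element of $K_m$.

Adjoin $x_{m+1},\dots,x_n,\partial_1,\dots,\partial_n$ to $K_m$ one at a time, in this order. This gives a tower
$$K_m=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_{2n-m}=S$$
of differential polynomial extensions. An Ore set remains an Ore set in such an extension, so each $\Lambda_j\setminus0$ is an Ore set in $S$.

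**Lemma 4.2.** *If $0\ne q\in\Lambda_{j+1}$ and $0\ne v\in S$, there is $f\in S$ with $(Sq+Svf)\cap\Lambda_j\ne0$.*

*Proof.* Let $Q$ be the skew field of fractions of $\Lambda_j$, and let $S'=(\Lambda_j\setminus0)^{-1}S$. The generator adjoined to form $\Lambda_{j+1}$ is $x_i$ or $\partial_i$ for some $i$. Let $W=\mathbb C\langle x_i,\partial_i\rangle$, and let $T\subset S'$ be the subring generated by $Q$ and $W$. There are two cases.

* (a) The generator is $x_i$. Then $Q$ is a field commuting with $W$, and $T$ is the first Weyl algebra over $Q$. Put $\mathfrak d=\{\operatorname{ad}x_i,\operatorname{ad}\partial_i\}$.
* (b) The generator is $\partial_i$. Then $x_i$ is central in $Q$, and $T=Q[\partial_i]$. Put $\mathfrak d=\{\operatorname{ad}x_i\}$.

In both cases $T$ is a Noetherian domain, and $T/Tt$ has finite length for $t\ne0$. The derivations in $\mathfrak d$ commute and are locally nilpotent on $S'$. Applied repeatedly, they turn any nonzero element of $T$ into a nonzero element of $Q$.

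We claim that
$$TtvW=TvW\quad\text{for all }0\ne t\in T.\tag{7}$$
The quotient $TvW/TtvW$ is a $(T,W)$-bimodule generated by a $T$-torsion element. So all its elements are $T$-torsion. If it is nonzero, it contains an element $b\ne0$ killed by $\mathfrak d$. The annihilator of $b$ in $T$ is nonzero and stable under $\mathfrak d$, so it contains a unit. This contradiction proves (7).

Since $S$ is simple, $1=\sum_\nu a_\nu vb_\nu$ for some $a_\nu,b_\nu\in S$. Let $V$ be the image of $\sum_\nu vWb_\nu$ in $S'/S'q$, and put $L=TV$. By the Ore condition for $\Lambda_{j+1}\setminus0$, every element of $S'/S'q$ is $T$-torsion.

Write $v=\sum_lt_lG_l$, where $t_l\in T$ and the $G_l$ are monomials in the generators of $S$ outside $T$. The $G_l$ commute with $W$. Hence $L$ lies in the $T$-module generated by the classes of the finitely many elements $G_lb_\nu$. So $L$ has finite length.

By (7) and Lemma 4.1, $L$ is generated over $T$ by the class of $vf$, for some $f\in\sum Wb_\nu$. As $L$ contains the classes of all the $vb_\nu$, we get $1\in S'q+S'vf$. Now clear denominators on the left. ∎

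**Proposition 4.3.** *Finitely generated projective $S$-modules of rank at least 2 are free.*

*Proof.* By Quillen's theorem on filtered rings, $K_0(S)=K_0(K_m[x_{m+1},\dots,x_n])=\mathbb Z$, where $K_0$ here denotes the Grothendieck group. So finitely generated projective modules are stably free [MR, Ch. 12]. Stably free modules of rank at least the stable rank of the ring are free [MR, Ch. 11].

It therefore suffices to show that $S$ has stable rank at most 2. This follows from the assertion:

*For any $a,b,c\in S$ there are $a'\in a+Sc$ and $b'\in b+Sc$ with $c\in Sa'+Sb'$.*

We may assume $c\ne0$, and then $a\ne0$. We show by descending induction on $j$ that, after such a change of $a$ and $b$, there is $0\ne q\in\Lambda_j$ with $qc\in Sa+Sb$. For $\Lambda_j=S$ this is the Ore condition. For $j=0$ it is the assertion.

Suppose $qc=h_1a+h_2b$ with $0\ne q\in\Lambda_{j+1}$. By symmetry assume $h_1\ne0$. The Ore conditions give $g_1,g_2,s,t\in S$ with $g_2\ne0$, $t\ne0$ and
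$$h_1g_1+h_2g_2=0,\qquad tb=sqc.$$
Apply Lemma 4.2 with $v=tg_2$. We obtain $f$ and $0\ne q'\in\Lambda_j\cap(Sq+Svf)$. Put $a'=a+g_1fc$ and $b'=b+g_2fc$. Then
$$qc=h_1a'+h_2b',\qquad vfc=tb'-sqc.$$
Hence $q'c\in Sa'+Sb'$. ∎

### 4.2. Descent

We prove by induction on $m$ that a finitely generated projective $D_m$-module $P$ of rank $N\ge2$ is free. The case $m=0$ is Proposition 4.3. Let $m\ge1$.

By Proposition 4.3, $S_m\otimes_{D_m} P$ is free. Choose a basis of it lying in $P$. Then for some $0\ne q\in O_m$,
$$D_m^N\subset P\subset D_m[q^{-1}]^N.$$
If $q$ is a unit, we are done. Otherwise, after a linear change of $x_1,\dots,x_m$ and multiplication by a unit, we may assume that $q\in O_{m-1}[x_m]$ is a Weierstrass polynomial. Weierstrass division gives
$$R_{m-1}/(q^k)\cong R_m/(q^k)\quad\text{for all }k.\tag{8}$$
Consequently $D_{m-1}[q^{-1}]/D_{m-1}\cong D_m[q^{-1}]/D_m$. Put $P'=P\cap D_{m-1}[q^{-1}]^N$. Then
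$$C:=P'/D_{m-1}^N\cong P/D_m^N .$$

Each $c\in C$ is killed by some $q^k$. Writing coefficients on the right, (8) gives $D_m=D_{m-1}+D_mq^k$. So $D_mc=D_{m-1}c$. It follows that $C$ and $P'$ are finitely generated over $D_{m-1}$.

The ring $O_m$ is flat over $O_{m-1}[x_m]$, since it has the same completion as the localization of that ring at the origin. So $R_m$ is flat over $R_{m-1}$. By (8), $R_m\otimes_{R_{m-1}}C=C$. The five lemma now gives
$$D_m\otimes_{D_{m-1}}P'=R_m\otimes_{R_{m-1}}P'\cong P .$$
Also $P'[q^{-1}]=D_{m-1}[q^{-1}]^N$.

By (8), the ring $R^+=R_m\times R_{m-1}[q^{-1}]$ is faithfully flat over $R_{m-1}$. Therefore $D^+=R^+[\partial_1,\dots,\partial_n]$ is faithfully flat over $D_{m-1}$ on both sides. We have shown that $D^+\otimes P'$ is projective. So for $i>0$,
$$\operatorname{Ext}^i_{D_{m-1}}(P',D_{m-1})\otimes_{D_{m-1}}D^+\cong\operatorname{Ext}^i_{D^+}(D^+\otimes P',D^+)=0.$$
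Since $D_{m-1}$ has finite global dimension, $P'$ is projective. It has rank $N$, so it is free by induction. Hence $P$ is free. This proves Theorem D, and with it Theorem A. ∎

## 5. Applications

### 5.1. Existence, and dependence on the variables

A Cohen–Macaulay algebra always embeds in matrices over a polynomial ring, and hence in operators with constant coefficients. The next proposition shows that Theorem A applies widely and produces operators which are not of this kind.

**Proposition 5.1.**

1. *Let $Y$ be ample and $\eta_1,\dots,\eta_n\in H^1(X,\mathcal O_X)$. For all large $m$ there is a proper $F$ with $[F_i]=\eta_i$ and $\deg F=m^nY^n$. For this $F$, the module $M$ is free whenever $E$ is Cohen–Macaulay.*
2. *Let $X$ be normal, $\mathcal E$ a line bundle, and $\Psi$ any finite basis of $M$. If the coefficients of all the $L_a$ are constant in a direction $v\in\mathbb C^n$, then $\sum v_i[F_i]=0$.*

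*Proof.* (1) Choose $m\ge2$ such that $\mathcal O_X(mY)$ is globally generated and has no $H^1$. Lift each $\eta_i$ to $F_i\in H^0(\mathcal O_X(mY)/\mathcal O_X)$, and add to it a general section of $\mathcal O_X(mY)$. Since $\dim Y=n-1$, the resulting $n$ sections have no common zero on $Y$. So $H=mY$, and (4) applies.

(2) Define a $D$-linear map $\varphi:M\to M$ by $\varphi(\Psi)=\partial_v\Psi$. It commutes with $A$, because
$$\varphi(a\Psi)=L_a\partial_v\Psi=\partial_vL_a\Psi=a\,\partial_v\Psi.$$
By (3), $M$ is an invertible $B$-module, so $\varphi$ is multiplication by some $b\in B$. Since $\varphi$ commutes with the $\partial_i$, we have $b\in A$.

Write $\psi_1=he^{x\cdot F^\alpha}$. Then $\partial_vh=(b-v\cdot F^\alpha)h$. As $\partial_v$ does not increase pole orders, $b-v\cdot F^\alpha$ has no pole along any prime divisor of $V_\alpha$. By normality it is regular there. So the cocycle $v\cdot(F^\alpha-F^\beta)$ is a coboundary. ∎

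### 5.2. Proof of Theorem B

The functions $F_i=-\partial_{z_i}\log\theta$ have constant periods, so they define sections of $\mathcal O_X(\Theta)/\mathcal O_X$. The module $E$ is Cohen–Macaulay because $X$ is smooth and $\mathcal E$ is a line bundle.

*Properness.* Suppose $F$ is not proper, and take the prime divisor $Z$ from §2. Near a general point of $Z$ the pullbacks of all the $F_i$ are holomorphic. Then so is the pullback of $d\log\theta=-\sum F_i\,dz_i$. But $\theta$ vanishes along $Z$, so this form has a nonzero residue there. This is a contradiction.

*Degree.* We use a Poincaré–Hopf argument; compare [FK]. Choose a smooth hermitian metric on $\mathcal O_X(\Theta)$, and put $h=-\log\|\theta\|^2$. This function on $U$ is proper and bounded below. The map $\Phi'=(\partial h/\partial z_i)_i$ differs from $\Phi$ by a bounded map, so it is proper of degree $\deg F$.

The Euclidean gradient of $h$ is $2\overline{\Phi'}$. It has compact zero set and degree $(-1)^g\deg F$. For large $c$, the set $\{h\le c\}$ is therefore a compact manifold with boundary, is a deformation retract of $U$, and contains all zeros of the gradient. The gradient points outward along the boundary. The Poincaré–Hopf theorem gives
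$$\chi_{\rm top}(U)=(-1)^g\deg F.$$
Theorem A now gives the first assertion.

*Irreducible divisors.* Let $\Theta$ be reduced and irreducible, with $g\ge2$. On the blow-up of §2, write $H=\sum m_ZZ$ as a cycle. Then
$$N=H^g=\sum m_Z\deg(\sigma|_Z),$$
and all terms are nonnegative. On the strict transform of $\Theta$, the map $\sigma$ is the Gauss map, which is dominant [BL, §4.4]. It is not birational, because $X$ contains no rational curves. So $N\ge2$.

*Hyperelliptic Jacobians.* Here $\chi_{\rm top}(\Theta)=(-1)^{g-1}\big(\binom{2g}g-\binom{2g}{g-1}\big)$ by [N2, Theorem 1]. Since $\chi_{\rm top}(U)=-\chi_{\rm top}(\Theta)$, the rank is the Catalan number. ∎

### 5.3. Mironov's question, and rank one

A homogeneous basis of $\operatorname{gr}M$, of degrees $a_1,\dots,a_N$, lifts to a basis of $M$. Its existence forces
$$\operatorname{rank}_OM(k)=\sum_{j=1}^N\binom{k-a_j+n}{n}\qquad(k\gg0).\tag{9}$$
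The same holds with coefficients in $K$.

**Examples 5.2.** In both of the following cases $M$ is free, but $\operatorname{gr}M$ is not, even over $K$.

(i) Take a hyperelliptic Jacobian of genus 3, with $\mathcal E$ of degree zero. By Theorem B, $M\cong D^5$. But $\operatorname{rank}_OM(k)=k^3$, so (9) would force $N=6$.

(ii) Let $X$ be the Jacobian of $w^2=z^6-1$. It is isogenous to a product of elliptic curves, so its Picard number is at least 2. By the Hodge index theorem there is a line bundle $\mathcal E$ with $\mathcal E\cdot\Theta=0$ and $\mathcal E^2=-2d<0$. By Theorem B, $M\cong D^2$.

Riemann–Roch gives $\operatorname{rank}_OM(k)=k^2-d$ for large $k$. The constant term of the polynomial in (9) is $\sum_j(a_j-1)(a_j-2)/2\ge0$, so (9) fails. Thus the dimension condition [Mi, (3)] is not necessary for obtaining $2\times2$ operators. Rothstein's hypothesis (2) also fails here, since $\chi(\mathcal E\otimes\mathcal P)=-d<0$ for all $\mathcal P\in\operatorname{Pic}^0X$.

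**Example 5.3** (Theorem A(3) fails for $N=1$). Let $X$ be the product of a cuspidal cubic and $\mathbb P^1$, with $A=\mathbb C[u^2,u^3,v]$. Let $F$ consist of the principal parts of $u$ at $u=\infty$ and of $v$ at $v=\infty$. It is proper of degree 1. Let $\mathcal E$ be a torsion-free extension of
$$E=\{h\in\mathbb C[u,v]:h_u(0,v)=v\,h(0,v)\}.$$
This module has rank one. It is Cohen–Macaulay, being free over $\mathbb C[u^2,v]$ with basis $1+uv,\ u^3$.

The module $M$ consists of the $\psi\in O[u,v]e^{xu+yv}$ with $\psi_u=v\psi$ at $u=0$. Writing $\psi=d\,e^{xu+yv}$ identifies $M$ with the left ideal
$$\{d\in D:\ d\big((x-v)e^{yv}\big)=0\text{ for all }v\}.$$
This proper ideal contains $\partial_x^2$ and $(x-\partial_y)\partial_x-1$, whose symbols are $\xi_x^2$ and $-\xi_x\xi_y$. If it became principal over $K$, it would be generated by some $\partial_x-\kappa$ with $\kappa\in K$. This would require $1=\kappa(x,y)(x-v)$ for all $v$, which is impossible.

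## 6. Mironov's surface: proof of Theorem C

This section is independent of the preceding ones.

**The data of [Mi].** The surface $\Gamma$ is $\mathbb P^1\times\mathbb P^1$ with the identification $(p_1,t)\sim(t,p_2)$, where $p_1\ne p_2$. The form
$$f=\alpha z_1z_2+\beta z_1w_2+\gamma w_1z_2+\delta w_1w_2$$
has nonzero, proportional restrictions to the two identified lines. Let $\tilde A$ be the coordinate ring of $(\mathbb P^1\times\mathbb P^1)\setminus\{f=0\}$. Then $A_f\subset\tilde A$ is the subring of functions with $a(p_1,t)=a(t,p_2)$.

The exponents are $F_i=f_i/f$, where $f,f_1,f_2$ are linearly independent forms of bidegree $(1,1)$ and $F_i(p_1,t)-F_i(t,p_2)=c_i$ is constant. For a constant $\Lambda$, the module is
$$M=\{\psi\in(O\otimes\tilde A)e^{xF_1+yF_2}:\ \psi(p_1,t)=\Lambda\psi(t,p_2)\}.$$

**Normal form.** Apply the same projective transformation to both factors, so that $p_1=(1:0)$ and $p_2=(0:1)$. The condition on $f$ becomes $\alpha=\kappa\beta$, $\beta=\kappa\delta$, with $\kappa\delta\ne0$. Rescaling $f$, and rescaling $z_1,z_2$ by a common factor, we get
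$$f=z_1z_2+z_1w_2+w_1w_2+\gamma w_1z_2.$$
Put
$$\lambda=\frac{w_1z_2}f,\qquad\mu=\frac{z_1z_2-w_1w_2}f,\qquad p=\frac{z_1z_2}f.$$
These functions generate $\tilde A$. The only relation is the equation of the Segre quadric,
$$p^2=(\mu-2\lambda)p+\lambda(1+\mu-\gamma\lambda).\tag{10}$$
With $s=t_1/(t_1+t_2)$, the two identified lines are
$$(\lambda,\mu,p)=(0,s,s)\qquad\text{and}\qquad(\lambda,\mu,p)=(0,s-1,0).$$

The admissible exponents are therefore the linear combinations of $1,\lambda,\mu$. Make a linear change of variables in which the new $y$ is the old $c_1x+c_2y$. Up to a unit of $O$, the exponential factor then becomes $\mathbf e=e^{x\lambda+y\mu}$.

**The gluing condition.** By (10), $(O\otimes\tilde A)\mathbf e$ is a free $D$-module with basis $\varepsilon=(\mathbf e,\,p\mathbf e)^{\mathsf T}$. Its submodule $M$ is the kernel of the $D$-linear map $\psi\mapsto\psi(p_1,t)-\Lambda\psi(t,p_2)$, which takes values in
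$$O[s]e^{ys}\cong D/D\partial_x .$$
Put $u=1-\Lambda e^{-y}$. The map sends $\mathbf e$ to $ue^{ys}$ and $p\mathbf e$ to $\partial_ye^{ys}$. So for a row $d\in D^2$,
$$d\varepsilon\in M\iff d\,\mathbf c\in D\partial_x,\qquad\text{where }\mathbf c=(u,\ \partial_y)^{\mathsf T}.$$

**The basis.** Since $u'+u=1$, the row $\rho=(\partial_y+1,\,-u)$ satisfies $\rho\,\mathbf c=1$. So $\Pi=\mathbf c\rho$ is an idempotent matrix. It commutes with $\partial_x$, and $\Pi\mathbf c=\mathbf c$, $\rho\Pi=\rho$. Define
$$G=(1-\Pi)+\partial_x\Pi,\qquad G'=\partial_x(1-\Pi)+\Pi .$$
Then $GG'=\partial_x$. We claim that $\Psi=G\varepsilon$ is a basis of $M$.

* Its entries lie in $M$, because $G\mathbf c=\mathbf c\,\partial_x$.
* They are independent, because $dG=0$ implies $d\,\partial_x=0$.
* They generate $M$: if $d\,\mathbf c=h\partial_x$, then $d=\big(d(1-\Pi)+h\rho\big)G$.

Explicitly, with $\chi=\rho\varepsilon=(\mu+1-up)\mathbf e$,
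$$\boxed{\ \psi_1=\mathbf e+(\lambda-1)u\chi,\qquad\psi_2=p\,\mathbf e+(\lambda-1)\partial_y\chi.\ }$$

**The operators.** Write $a\in A_f$ as $a_0(\lambda,\mu)+a_1(\lambda,\mu)p$. By (10), $a\varepsilon=C_a\varepsilon$, where
$$C_a=a_0(\partial_x,\partial_y)+a_1(\partial_x,\partial_y)\begin{pmatrix}0&1\\ \partial_x(1+\partial_y-\gamma\partial_x)&\ \partial_y-2\partial_x\end{pmatrix}.$$
Since $aM\subset M$, equation (1) defines $L_a\in\operatorname{Mat}_2(D)$, and $L_aG=GC_a$. Hence
$$L_a\,\partial_x=G\,C_a\,G'.$$
The right side has coefficients in $\mathbb C[e^{-y}]$. The operators $L_a$ and $L_a\partial_x$ have the same coefficients. In the original variables, the coefficients of $L_a$ therefore lie in $\mathbb C[e^{-c_1x-c_2y}]$. ∎
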